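\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\eqdef}{\stackrel{{\rm def.}}{=}}
\newcommand{\bDelta}{{\boldsymbol{\Delta}}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\B{\mathbb{B}}
\def\dd{\mathrm{d}}
\def\id{\mathrm{id}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\rI{\mathrm{I}}
\def\rN{\mathrm{N}}
\def\sr{\mathsf{r}}
\def\sh{\mathsf{h}}
\def\st{\mathsf{t}}
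\def\fsp{\mathfrak{sp}}
\def\Sp{\mathrm{Sp}}
\def\Conn{\mathrm{Conn}}
\def\Conf{\mathrm{Conf}}
\def\supp{\operatorname{supp}}
\def\acc{\rightsquigarrow}

\begin{document}

\title[On-shell DSZ quantization]{On-shell DSZ quantization of abelian gauge
theory on arbitrary Lorentzian four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Abelian gauge theory, Siegel bundles, polarized self-duality,
convex integration}

\begin{abstract}
Lazaroiu and Shahbazi proved that every field strength configuration which
obeys the Dirac-Schwinger-Zwanziger (DSZ) condition is the curvature of a
connection on a Siegel bundle. Their theorem does not produce solutions of the
equations of motion. We prove an on-shell version for theories with $n\geq 3$
abelian gauge fields. On any oriented Lorentzian four-manifold, every
connection on a Siegel bundle of rank $n$ is a $C^0$-limit of smooth
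connections, each of which is polarized self-dual for some smooth taming. In
particular, every twisted Chern class is carried by a solution. The metric is
fixed and is subject to no causality condition, the manifold may be compact,
and the duality monodromy is arbitrary. The field strength can moreover be
prescribed up to a symplectic gauge transformation and an arbitrarily small
error. The taming must be allowed to vary: on a closed manifold, the solutions
for a single taming span at most half of the space of charges.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In the duality-covariant formulation of Lazaroiu and Shahbazi \cite{LS}, a
theory of $n$ abelian gauge fields on an oriented Lorentzian four-manifold
$(M,g)$ is given by a flat symplectic vector bundle $(\cS,\omega,\cD)$ of rank
$2n$, a parallel lattice $Z\subset\cS$ and a taming $\cJ$, which records the
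gauge couplings and theta angles as functions on spacetime. The main theorem of
\cite{LS} interprets the DSZ condition geometrically: each closed $\cS$-valued
two-form with integral cohomology class is the curvature $\cV_\cA$ of a
connection $\cA$ on a \emph{Siegel bundle}. This holds on any spacetime, but it
is an off-shell statement. It leaves open which Siegel bundles carry a solution
of the equation of motion:
\[
(\ast_g\otimes\cJ)\,\cV_\cA=\cV_\cA\, ,
\]
and hence whether the charges allowed by the DSZ condition actually occur.

The construction was extended to four-dimensional supergravity in \cite{LS2}.
For trivial monodromy and constant couplings, charge quantization and duality
have been treated through differential cohomology in \cite{FMS} and through
derived geometry in \cite{EGSW}. The closest existence result known to us is
that of Becker, Benini, Schenkel and Szabo \cite{BBSS}, who solve the Cauchy
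problem for charge-quantized Maxwell fields on \emph{globally hyperbolic}
spacetimes. Their argument adapts to Siegel bundles (Proposition
\ref{prop:Cauchy}), but it requires a Cauchy hypersurface. On a general
Lorentzian manifold, and on every compact one, neither time evolution nor Hodge
theory is available. We know of no earlier general existence theorem in that
setting.

We show that for $n\geq 3$ the realization theorem of \cite{LS} has an on-shell
version with no hypothesis on $(M,g)$ or on the monodromy. Given an integral
configuration $\cV$ and any twisted Chern class lifting its charge, Theorem
\ref{thm:DSZ} provides a Siegel bundle with that class, a smooth taming and a
smooth \emph{solution} $\cA$ such that:
\[
\cV_\cA=\cV+\dd_\cD a\, ,
\]
where the one-form $a$ is as small as we wish in the fine $C^0$ topology. Thus
the integral configurations are exactly the smooth weak limits of curvatures of
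solutions. This follows from a more precise $h$-principle, Theorem
\ref{thm:main}, which also prescribes the field strength approximately, up to a
symplectic gauge transformation, and extends solutions given near a closed set
under a nondegeneracy condition on its boundary. As in Calabi's problem of
making a closed one-form harmonic \cite{Calabi}, the coefficients of the
equation are chosen together with the solution. Here the metric stays fixed and
only the taming is chosen. Proposition \ref{prop:isotropic} shows that this
freedom is necessary. Our method does not decide the cases $n=1,2$ on
spacetimes which are not globally hyperbolic.

The proof has two parts. The first produces approximate solutions by
corrugations in the manner of Nash and Gromov \cite{Nash,Gromov}. We corrugate
the connection and the symplectic frame together, and an argument on the Klein
quadric shows that the resulting moves reach every direction. The second part
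removes the error in finitely many steps, so that the solution is smooth. It
uses the fact that the equation becomes underdetermined elliptic at suitable
field strengths once the taming is an unknown. For its linearization we use
right inverses with compact support, obtained by a known method from
Bogovski\u{\i}'s operator and the Nullstellensatz \cite{CM,Smith,IMOT}. The
finite-dimensional cokernel is removed by the quadratic effect of oscillating
perturbations, an idea which appears in obstruction-free gluing for the
Einstein equations \cite{CR,MOT}.

Section \ref{sec:theory} recalls the off-shell theorem and discusses fixed
tamings. Section \ref{sec:algebra} contains the linear algebra. Sections
\ref{sec:approx} and \ref{sec:exact} carry out the two parts of the
construction, and Section \ref{sec:main} states and proves the main theorems.
Appendix \ref{app:inverse} constructs the right inverse.

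\subsection*{Notations and conventions}

Throughout, $(M,g)$ is a connected and oriented Lorentzian four-manifold
without boundary, of signature $(3,1)$ and with volume form $\nu_g$. All
objects are smooth unless a function space is specified. Pointwise norms refer
to fixed positive-definite metrics on $TM$ and $\cS$. A \emph{symplectic gauge
transformation} is an automorphism of $(\cS,\omega)$ covering the identity; it
need not preserve $\cD$.

\section{Siegel bundles and their field equations}
\label{sec:theory}

This section fixes the setting and explains what can be said when the taming is
given in advance.

\subsection{The off-shell theorem}

An \emph{integral duality structure} $\bDelta=(\cS,\omega,\cD,Z)$ of rank $2n$
consists of a symplectic vector bundle $(\cS,\omega)$ of rank $2n$ on $M$, a
flat symplectic connection $\cD$ and a parallel bundle $Z\subset\cS$ of full
lattices on which $\omega$ is integer-valued. Let
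$j_\ast\colon H^2(M,Z)\to H^2_\cD(M,\cS)$ be the natural map to the cohomology
of $\dd_\cD$. We normalize the set of \emph{integral configurations} as
follows:
\[
\Conf(M,\bDelta)\eqdef\{\cV\in\Omega^2(M,\cS)\mid \dd_\cD\cV=0\, ,\
[\cV]\in 2\pi j_\ast H^2(M,Z)\}\, .
\]
A \emph{Siegel bundle} of rank $n$ is a principal bundle $P$ with group
$\mathrm{U}(1)^{2n}\rtimes\Sp_{\mathfrak t}(2n,\Z)$, where the second factor is
the automorphism group of a symplectic lattice of type $\mathfrak t$. It
determines an integral duality structure $\bDelta(P)$ on
$\cS=\mathrm{ad}(P)$ and a \emph{twisted Chern class} $c(P)\in H^2(M,Z)$. Its
connections form an affine space $\Conn(P)$ over $\Omega^1(M,\cS)$, and their
curvatures satisfy $\cV_{\cA+a}=\cV_\cA+\dd_\cD a$.

\begin{thm}[{\cite[Sections 3.3, 3.4 and 4.1]{LS}}]
\label{thm:LS}
For every integral duality structure $\bDelta$ and every $c\in H^2(M,Z)$ there
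is a Siegel bundle $P$ with $\bDelta(P)=\bDelta$ and $c(P)=c$. The curvatures
of the connections on $P$ are the $\dd_\cD$-closed forms in the class
$2\pi j_\ast(c)$.
\end{thm}

A \emph{taming} is a complex structure $\cJ$ on $\cS$ for which
$\omega(\cJ\,\cdot,\cdot)$ is symmetric and positive-definite. The operator
$\star_{g,\cJ}\eqdef\ast_g\otimes\cJ$ is an involution on $\cS$-valued
two-forms. We call such a form \emph{$\cJ$-self-dual} if it is fixed by
$\star_{g,\cJ}$. A connection is \emph{polarized self-dual} for $\cJ$, or a
\emph{solution}, if its curvature is $\cJ$-self-dual.

\subsection{Solutions for a fixed taming}

The following is the analogue of the Cauchy problem of \cite[Section
2.2]{BBSS}. Only its local version is needed later.

\begin{prop}
\label{prop:Cauchy}
Let $(M,g)$ be globally hyperbolic with a smooth spacelike Cauchy hypersurface
$\Sigma$, and let $\cJ$ be any taming. Every closed $\cS$-valued two-form on
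$\Sigma$ is the pull-back of a unique closed $\cJ$-self-dual form on $M$. In
particular, every Siegel bundle on $M$, of any rank, carries a solution for
each of its tamings.
\end{prop}

\begin{proof}
By the splitting theorem of \cite{BS} and conformal invariance, we may take
$M=\R\times\Sigma$ and $g=-\dd t^2+h_t$. Trivialize $\cS$ along the $t$-lines
using $\cD$, and write $\cV=\dd t\wedge e+b$ with $e$ and $b$ spatial. For one
of the two orientations of $\Sigma$, self-duality reads $e=\cJ\ast_hb$. Then
$\dd_\cD\cV=0$ becomes:
\begin{equation}
\label{eq:evolution}
\partial_tb=\dd_\Sigma(\cJ\ast_hb)\, ,\qquad \dd_\Sigma b=0\, ,
\end{equation}
where $\dd_\Sigma$ is the twisted differential of $\Sigma$. The first equation
has symbol $b\mapsto\tau b-k\wedge\cJ\ast_hb$ at $\tau\,\dd t+k$. The maps
$\cJ$ and $k\wedge\ast_h$ commute and are skew for the metric
$h\otimes\omega(\cJ\,\cdot,\cdot)$, with norms $1$ and $|k|_h$. So the symbol
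is symmetric, and it is positive for $\tau>|k|_h$. Such a symmetric hyperbolic
system on a globally hyperbolic manifold has a unique smooth global solution
for all smooth initial data \cite[Section 5]{Bar}. The second equation
propagates because $\partial_t\dd_\Sigma b=0$. For the last statement, take as
initial datum the pull-back of the curvature of any connection. The solution
lies in the same cohomology class, since $M$ deformation retracts onto
$\Sigma$.
\end{proof}

The last statement fails on closed manifolds.

\begin{prop}
\label{prop:isotropic}
Let $M$ be closed and $\cJ$ be any taming. The classes of closed
$\cJ$-self-dual forms span a subspace of $H^2_\cD(M,\cS)$ of at most half the
dimension. Hence, if $H^2_\cD(M,\cS)\neq0$, some Siegel bundle $P$ with
$\bDelta(P)=\bDelta$ carries no solution for $\cJ$.
\end{prop}

\begin{proof}
The operator $\ast_g$ reverses the sign of the wedge product of two-forms,
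while $\cJ$ preserves $\omega$. So $\omega(\cV\wedge\cV')=0$ for self-dual
$\cV$ and $\cV'$. The subspace is therefore isotropic for the pairing
$\int_M\omega(\cV\wedge\cV')$, which is nondegenerate by Poincar\'e duality. On
the other hand, $j_\ast H^2(M,Z)$ spans $H^2_\cD(M,\cS)$.
\end{proof}

\section{Regular two-forms}
\label{sec:algebra}

From now on we assume $n\geq3$. In this section we work at a point of $M$, with
cotangent space $T^\ast$ and with fiber $S$ of $\cS$. We write $\fsp$ for the
Lie algebra of $\Sp(S,\omega)$.

\subsection{Preparations}

Set $W\eqdef\wedge^2T^\ast$ and $E\eqdef W\otimes S$. The relation
$w\wedge w'=(w\cdot w')\nu_g$ defines a scalar product of signature $(3,3)$ on
$W$. Its null vectors are the decomposable forms, and $\ast=\ast_g$ is
symmetric with $\ast^2=-1$. For $0\neq k\in T^\ast$, the space:
\[
W_k\eqdef k\wedge T^\ast=\{w\in W\mid k\wedge w=0\}
\]
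satisfies $W_k^\perp=W_k$. If $k,k'$ are independent, then
$W_k\cap W_{k'}=\R\,k\wedge k'$.

For $U\in E$ and $s\in S$, let $U_s\eqdef\omega(U,s)\in W$. Define:
\[
\rI(U)\eqdef\{U_s\mid s\in S\}\, ,\qquad
\rN(U)\eqdef\rI(U)^\perp=\{w\in W\mid w\cdot U=0\}\, ,
\]
where $w\cdot U\in S$. The \emph{rank} of $U$ is $\dim\rI(U)$. We give $E$ the
nondegenerate pairing
$\langle w\otimes s,w'\otimes s'\rangle\eqdef(w\cdot w')\,\omega(s,s')$. With
$\st_s\eqdef\omega(\cdot,s)s\in\fsp$, we have:
\begin{equation}
\label{eq:pairing}
\langle\eta,w\otimes s\rangle=\eta_s\cdot w\, ,\qquad
\langle\eta,\st_sU\rangle=\eta_s\cdot U_s\, .
\end{equation}

\begin{definition}
An element $U\in E$ is \emph{regular} if it has rank at least four and $\rN(U)$
contains no totally null two-plane. A two-form is regular if all its values
are.
\end{definition}

Regularity is an open and $\Sp(S,\omega)$-invariant condition. The elements of
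rank at most three have codimension $3(2n-3)$. The totally null two-planes form
a compact five-dimensional family, and each imposes $4n$ linear conditions.
Hence the non-regular elements form a closed semialgebraic set of codimension
at least seven. If $U$ has rank at least four, then $\rI(U)$ is not totally
null, so that:
\begin{equation}
\label{eq:nonnull}
U_s\cdot U_s\neq0\quad\text{for $s$ in a dense subset of $S$.}
\end{equation}

\subsection{Admissible covectors}

For $k\neq0$, let $S_k(U)\eqdef\{s\in S\mid U_s\in W_k\}$. This is the
symplectic orthogonal of $W_k\cdot U\subset S$.

\begin{definition}
The covector $k$ is \emph{admissible} for $U$ if $W_k\cap\rN(U)=0$ and $S_k(U)$
is not isotropic.
\end{definition}

This is an open condition on $(k,U)$. Where it holds, $S_k(U)$ has dimension
$2n-3$ and depends smoothly on $(k,U)$.

\begin{lemma}
\label{lemma:span}
If $U$ is regular, then $E$ is spanned by $\fsp\, U$ and the subspaces
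$W_k\otimes S_k(U)$ with $k$ admissible.
\end{lemma}

\begin{proof}
We first show that admissible covectors exist. The space $\rN(U)$ contains at
most two null lines, so $W_k\cap\rN(U)=0$ for $k$ outside two planes of
$T^\ast$. If $n\geq4$, then $S_k(U)$ is not isotropic because $2n-3>n$. If
$n=3$, it is isotropic only if the skew form
$\beta(w,w')\eqdef\omega(w\cdot U,w'\cdot U)$ vanishes on $W_k$. Suppose this
happens for a dense set of $k$, hence for all $k$. Then
$\beta(k_1\wedge k_2,k_3\wedge k_4)$ is alternating in all four arguments, and
so is symmetric under exchange of the two pairs. Thus $\beta=0$. This makes
$W\cdot U$ an isotropic subspace of dimension at least four in $S$, which is
impossible.

Now let $\eta\in E$ annihilate all the subspaces in the statement. By
\eqref{eq:pairing}, we have $\eta_s\in W_k$ whenever $k$ is admissible and
$U_s\in W_k$. If $U_s=0$, this holds for an open set of $k$ and gives
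$\eta_s=0$. Hence $\eta_s=\phi(U_s)$ for a linear map $\phi\colon\rI(U)\to W$.
Let $X$ be the set of nonzero $y\in\rI(U)$ of the form $k\wedge k'$ with $k$
admissible. It is open in the null cone of $\rI(U)$, and it is non-empty since
$\dim\rI(U)+\dim W_k>6$. For such $y$ and small $\epsilon\neq0$ we have:
\[
\phi(y)\in W_k\cap W_{k+\epsilon k'}=\R y\, .
\]
So $X$ is covered by the finitely many nonzero spaces $\ker(\phi-c)$ with
$c\in\R$.

The scalar product is indefinite on $\rI(U)$ because $\dim\rI(U)\geq4$. Its
radical is a totally null subspace of $\rN(U)$, so has dimension at most one,
and its rank is therefore at least three. The null cone is thus an irreducible
quadric whose smooth real points are dense among its real points, and $X$ is
Zariski dense in it. It follows that $\ker(\phi-c)=\rI(U)$ for some $c$, that
is, $\eta=cU$. Finally, $0=\langle\eta,\st_sU\rangle=c\,U_s\cdot U_s$ for all
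$s$, and \eqref{eq:nonnull} gives $c=0$.
\end{proof}

\subsection{Regular self-dual forms}
\label{subsec:selfdual}

Fix a taming $J$ of $S$. Let $E^\pm$ be the $\pm1$-eigenspaces of
$\ast\otimes J$, with projections $\pi^\pm=\pi^\pm_g$. These spaces are
isotropic and dual to each other under $\langle\cdot,\cdot\rangle$. For
$U\in E^+$ we have:
\begin{equation}
\label{eq:Js}
U_{Js}=\ast U_s\, .
\end{equation}
So $\rN(U)$ is a complex subspace of $(W,\ast)\simeq\C^3$. A complex line is
totally null if and only if it is null for the complex bilinear form
$w\cdot w'-\mathbf{i}\,w\cdot\ast w'$. These \emph{complex null lines} form a
conic, diffeomorphic to $\mathrm{S}^2$, and every complex two-plane contains
one. Hence $U\in E^+$ is regular if and only if $\rN(U)$ contains no complex
null line.

\begin{lemma}
\label{lemma:elliptic}
Let $U\in E^+$ be regular. For every nonzero $k\in T^\ast_\C$, the following
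map is surjective:
\[
(T^\ast\otimes S)_\C\oplus\fsp_\C\to E^-_\C\, ,\qquad
(a,\xi)\mapsto\pi^-(k\wedge a+\xi U)\, .
\]
\end{lemma}

\begin{proof}
Extend all pairings bilinearly, and let $\eta\in E^+_\C$ annihilate the image.
Then $k\wedge\eta_s=0$ and $\eta_s\cdot U_s=0$ for all $s\in S_\C$. Let $S^\pm$
and $W^\pm$ be the $\pm\mathbf i$-eigenspaces of $J$ and $\ast$. The spaces
$W^\pm$ are three-dimensional, nondegenerate and mutually orthogonal. By
\eqref{eq:Js}, both $\eta_s$ and $U_s$ lie in $W^\pm$ for $s\in S^\pm$.

Suppose that $s\mapsto\eta_s$ is nonzero on $S^+$. The elements of $W^+$ killed
by $k\wedge$ form a totally null subspace, which has dimension at most one. So
$\eta_s=l(s)w$ on $S^+$, with $l$ a nonzero linear form and $w\in W^+$ a
nonzero null vector. The identity $l(s)\,w\cdot U_s=0$ forces $w\cdot U_s=0$ on
$S^+$, and the same holds on $S^-$ by orthogonality. Since
$w\cdot w=w\cdot\bar w=0$, the real and imaginary parts of $w$ span a totally
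null two-plane in $\rN(U)$. This contradicts regularity. The same argument
applies to $S^-$, so $\eta=0$.
\end{proof}

For a unit vector $s\in S$, let $\sh_s\in\fsp$ send $s$ to $s$ and $Js$ to
$-Js$, and vanish on the orthogonal complement of these vectors. It
anticommutes with $J$. For $g(k,k)\neq0$, the reflection in $k$ acts on $W$ by:
\[
\sr_kw\eqdef w-\frac{2}{g(k,k)}\,k\wedge\iota_{k^\sharp}w\, ,
\]
and anticommutes with $\ast$. Thus both $\sh_s$ and $\sr_k$ exchange $E^+$ and
$E^-$. For an orthonormal coframe $(e^a)$, evaluation on the forms
$e^{ab}=e^a\wedge e^b$ gives:
\begin{equation}
\label{eq:reflections}
\sr_{e^0}+\sr_{e^1}+\sr_{e^2}+\sr_{e^3}=0\, .
\end{equation}

\begin{lemma}
\label{lemma:second}
Let $U\in E^+$ be regular. If $\eta\in E^+$ annihilates $\fsp\, U$ and all the
elements $\sr_k\sh_s^2U$, then $\eta=0$.
\end{lemma}

\begin{proof}
Take a unit vector $s$ such that $F\eqdef U_s$ satisfies $F\cdot F\neq0$. The
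identity $\eta_s\cdot U_s=0$ and its polarization on $(s,Js)$ show, by
\eqref{eq:Js}, that $\ast\eta_s$ is orthogonal to $\ast F$ and $F$. Since
$\sh_s^2U=F\otimes Js-\ast F\otimes s$, we also have:
\[
0=\langle\eta,\sr_k\sh_s^2U\rangle=2\,(\ast\eta_s)\cdot\sr_kF\, .
\]
We claim that $F$, $\ast F$ and the forms $\sr_kF$ span $W$. The normal form of
a non-null two-form gives $F=(p+q\ast)e^{01}$ in some orthonormal coframe. Then
$\sr_kF=(p-q\ast)\sr_ke^{01}$. The operators $p\pm q\ast$ are invertible and
preserve the span of $e^{01}$ and $e^{23}$, so we may assume $F=e^{01}$. The
span in question contains $k\wedge\iota_{k^\sharp}F$ for all $k$, and hence
$k\wedge\iota_{l^\sharp}F+l\wedge\iota_{k^\sharp}F$ for all $k,l$. Taking
$k\in\{e^2,e^3\}$ and $l\in\{e^0,e^1\}$ gives the four remaining basis forms.
This proves the claim, so $\eta_s=0$. We conclude by \eqref{eq:nonnull}.
\end{proof}

\section{Approximate solutions}
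\label{sec:approx}

Fix a Siegel bundle $P$ of rank $n\geq3$. In this section we show that, up to
symplectic gauge transformations, curvatures can be made to follow any
compactly supported homotopy of regular two-forms.

\subsection{Accessibility}

A \emph{pair} $(\cA,\psi)$ consists of a connection on $P$ and a symplectic
gauge transformation. Its \emph{field} is the two-form $Y\eqdef\psi\cV_\cA$.
Let $O\subset M$ be open and relatively compact. A \emph{$\kappa$-modification
in $O$} of $(\cA,\psi)$ is a pair $(\cA',\psi')$ which agrees with it outside a
compact subset of $O$ and satisfies $|\cA'-\cA|<\kappa$. We denote its field by
$Y'$.

\begin{definition}
For $U,U'\in\Omega^2(O,\cS)$, we write $U\acc U'$ if for every $\delta>0$ there
is $\epsilon>0$ with the following property. Every pair with
$\sup_O|Y-U|<\epsilon$ admits, for every $\kappa>0$, a $\kappa$-modification in
$O$ with $\sup_O|Y'-U'|<\delta$.
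\end{definition}

This relation is transitive and is preserved under uniform limits of $U'$. It
holds on $O$ if it holds on an open subset outside which $U=U'$. Replacing
$\psi$ by $\gamma\psi$ shows that:
\begin{equation}
\label{eq:gauge}
U\acc\gamma U
\end{equation}
for every symplectic gauge transformation $\gamma$ with compact support in $O$.

\begin{lemma}
\label{lemma:corrugation}
Let $k=\dd f$ on $O$. Let $\gamma_\vartheta$ and $\beta_\vartheta$, with
$\vartheta\in\R/2\pi\Z$, be smooth loops of symplectic gauge transformations
and of $\cS$-valued one-forms, supported in a fixed compact subset of $O$. If
$\beta_\vartheta$ has mean zero and:
\[
\gamma_\vartheta U'=U+k\wedge\beta_\vartheta\qquad\forall\,\vartheta\, ,
\]
then $U\acc U'$.
\end{lemma}

\begin{proof}
The primitive $b_\vartheta\eqdef\int_0^\vartheta\beta$ is periodic. Substitute
$\vartheta=\lambda f(x)$ and set:
\[
\cA'\eqdef\cA+\lambda^{-1}\psi^{-1}b_{\lambda f}\, ,\qquad
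\psi'\eqdef\gamma_{\lambda f}^{-1}\psi\, .
\]
For a fixed pair and $\lambda\to\infty$, we have $\cA'-\cA=O(\lambda^{-1})$
and:
\[
Y'=\gamma_{\lambda f}^{-1}(Y+k\wedge\beta_{\lambda f})+O(\lambda^{-1})
=U'+\gamma_{\lambda f}^{-1}(Y-U)+O(\lambda^{-1})\, .
\]
So $\epsilon=\delta/(2\sup|\gamma^{-1}|)$ has the required property.
\end{proof}

\begin{lemma}
\label{lemma:shear}
Let $k=\dd f$ be nowhere zero on $O$. Let $s,t$ be sections of $\cS$ over $O$
with $\omega(s,t)=1$ and $k\wedge U_s=k\wedge U_t=0$. Then
$U\acc U+k\wedge\alpha\otimes s$ for every one-form $\alpha$ with compact
support in $O$.
\end{lemma}

\begin{proof}
We can write $U=U[\sigma_0]$, where:
\[
U[\sigma]\eqdef U^\perp+k\wedge\sigma\otimes s+k\wedge\tau\otimes t\, .
\]
Here $\sigma_0,\tau$ are one-forms and $U^\perp$ takes values in the symplectic
orthogonal of $s$ and $t$. We first show that:
\begin{equation}
\label{eq:scaling}
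U[h\sigma]\acc U[\sigma]
\end{equation}
for every one-form $\sigma$ and every function $h$ equal to $1$ outside a
compact set. Put $p=2(h-1)$ and choose $q\in C^\infty_c(O)$ equal to $1$ on
$\supp p$. Let $\gamma_\vartheta$ be the identity on the symplectic orthogonal
of $s$ and $t$, and have the following matrix in the basis $(s,t)$:
\[
\begin{pmatrix}1+pq\cos^2\vartheta&p\cos\vartheta\\
q\cos\vartheta&1\end{pmatrix}\, .
\]
This matrix has determinant one and mean $\mathrm{diag}(h,1)$. Hence
$\gamma_\vartheta U[\sigma]=U[h\sigma]+k\wedge\beta_\vartheta$ with
$\beta_\vartheta$ compactly supported and of mean zero. Lemma
\ref{lemma:corrugation} gives \eqref{eq:scaling}.

Now choose such a function $h$ with values in $[0,1]$ which vanishes on
$\supp\alpha$, and set $h_j=h+(1-h)/j>0$. Applying \eqref{eq:scaling} to
$1/h_j$ and $h_j\sigma_0$ gives $U[\sigma_0]\acc U[h_j\sigma_0]$. Letting
$j\to\infty$ and using \eqref{eq:scaling} once more, we obtain:
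\[
U[\sigma_0]\acc U[h\sigma_0]=U[h(\sigma_0+\alpha)]\acc U[\sigma_0+\alpha]\, .
\qedhere
\]
\end{proof}

\subsection{Homotopies of regular forms}

\begin{prop}
\label{prop:homotopy}
Let $(U^\tau)_{\tau\in[0,1]}$ be a smooth homotopy of regular two-forms on $O$
which is constant outside a compact set $C\subset O$. Then $U^0\acc U^1$.
\end{prop}

\begin{proof}
Let $U_\ast$ be a regular point in the total space of
$\wedge^2T^\ast M\otimes\cS$. We claim that it has a neighborhood $\cN$ such
that $U\acc U'$ whenever $U$ and $U'$ are local sections with values in $\cN$
which agree outside a compact subset of their domain.

For admissible $k$, the space $S_k(U_\ast)$ is spanned by the vectors $s$ which
have a partner $t\in S_k(U_\ast)$ with $\omega(s,t)=1$. By Lemma
\ref{lemma:span}, the fiber through $U_\ast$ has a basis, indexed by
$j=1,\ldots,12n$, whose elements are of the form $\xi_jU_\ast$ or
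$k_j\wedge\alpha_j\otimes s_j$. Here $\xi_j\in\fsp$, the covector $k_j$ is
admissible, and $s_j$ has a partner $t_j$. Extend $\xi_j,k_j,\alpha_j$ with
constant coefficients in a chart and a symplectic frame. Near $U_\ast$ the
spaces $S_{k_j}(U)$ form a vector bundle, so $s_j,t_j$ extend to smooth
sections $s_j(U),t_j(U)$ of it with $\omega(s_j,t_j)=1$. For $c\in\R$, define
fiber-preserving maps near $U_\ast$ by:
\[
\mu_j^c(U)\eqdef e^{c\xi_j}U\qquad\text{or}\qquad
\mu_j^c(U)\eqdef U+c\,k_j\wedge\alpha_j\otimes s_j(U)\, .
\]
For $U,U'$ near $U_\ast$ in the same fiber, the implicit function theorem
solves the equation:
\[
U'=\mu_{12n}^{c_{12n}}\circ\cdots\circ\mu_1^{c_1}(U)
\]
by smooth functions $c_j(U,U')$ which vanish when $U=U'$. For sections as in
the claim, the $c_j$ become compactly supported functions. Each step of the
composition is then covered by \eqref{eq:gauge} or by Lemma \ref{lemma:shear}.
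This proves the claim.

By compactness, there are open sets $O_1,\ldots,O_m\subset O$ covering $C$ and
an integer $N$ such that the homotopy maps each set $O_i\times[l/N,(l+1)/N]$
into one such neighborhood. Choose non-negative $\rho_i\in C_c^\infty(O_i)$
whose sum is at most $1$ and equals $1$ on $C$. The forms:
\[
x\mapsto U^{(l+\rho_1(x)+\cdots+\rho_i(x))/N}(x)\, ,\qquad
0\leq l<N\, ,\quad 0\leq i\leq m\, ,
\]
lead from $U^0$ to $U^1$, and the claim applies to consecutive ones.
\end{proof}

\section{Removal of the error}
\label{sec:exact}

In this section we turn a field which is uniformly close to a regular self-dual
form into one which is exactly self-dual. We first treat nearly constant data
on a ball, and then reduce to that case by rescaling.

\subsection{Nearly constant data}

Let $\B\subset\R^4$ be the closed ball of radius two about the origin. Fix a
function $\chi$ with compact support in its interior which equals $1$ on the
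closed unit ball. Let $(S,\omega,J)$ be the standard tamed space of dimension
$2n$. A \emph{datum} is a triple $z=(g,\theta,Y)$ consisting of a Lorentzian
metric, an $\fsp$-valued one-form and an $S$-valued two-form on $\B$. A
\emph{correction} is a couple $u=(a,\xi)$ consisting of an $S$-valued one-form
and an $\fsp$-valued function on $\R^4$, both supported in $\B$. It acts on
data by:
\[
u\cdot z\eqdef\big(g,\ e^\xi\theta e^{-\xi}+e^\xi\dd e^{-\xi},\ Y^u\big)\, ,
\qquad Y^u\eqdef e^\xi(Y+\dd a+\theta\wedge a)\, .
\]
A \emph{model} is a constant datum $z_0=(g_0,0,U)$ with $U$ regular and
self-dual for $(g_0,J)$.

\begin{lemma}
\label{lemma:local}
Let $\cK$ be a compact set of models, $m\geq0$ an integer and $\delta>0$. There
is $\epsilon>0$ such that every smooth datum $z$ within distance $\epsilon$ of
$\cK$ in $C^{m+4}(\B)$ admits a smooth correction $u$ with:
\[
\pi_g^-Y^u=(1-\chi)\,\pi_g^-Y\, ,\qquad
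\|u\cdot z-z\|_{C^m(\B)}<\delta\, ,\qquad \|u\|_{C^0}\leq1\, .
\]
\end{lemma}

\begin{proof}
By compactness, it is enough to treat a neighborhood of one model $z_0$. Put
$\ell=m+4$, and let $H^\ell_\B$ be the space of Sobolev functions on $\R^4$
supported in $\B$. It is a Banach algebra which embeds in $C^{m+1}$. Write
$\pi^-=\pi^-_{g_0}$. For $g$ near $g_0$, this projection is injective on the
image of $\pi_g^-$. So the equation to be solved is:
\[
\Phi(z,u)\eqdef\pi^-\pi_g^-\big(Y^u-(1-\chi)Y\big)=0\, .
\]
The map $\Phi$ is smooth in $z\in C^\ell(\B)$ near $z_0$ and in
$u\in H^{\ell+1}_\B\oplus H^\ell_\B$, with values in $H^\ell_\B$. We have
$\Phi(z_0,u)=Lu+Q(u)+O(\|u\|^3)$, where:
\[
Lu\eqdef\pi^-(\dd a+\xi U)\, ,\qquad
Q(u)\eqdef\pi^-\big(\xi\,\dd a+\tfrac12\xi^2U\big)\, .
\]
By Lemmas \ref{lemma:elliptic} and \ref{lemma:inverse}, there are operators $R$
and $\Pi$ such that:
\[
LR=1-\Pi\, ,\qquad \Pi L=0\, ,\qquad
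\Pi f=\sum_i\Big(\int_\B\langle\eta_i,f\rangle\Big)\varphi_i\, .
\]
The $\varphi_i$ form a basis of a finite-dimensional space $F$, and the
$\eta_i\colon\B\to E^+$ are smooth and linearly independent. The relation
$\Pi L(0,\xi)=0$ shows that each $\eta_i(x)$ annihilates $\fsp\, U$.

\smallskip
\noindent\emph{Step 1. There are smooth corrections $u_1,\ldots,u_N\in\ker L$
with disjoint supports such that the vectors $q_j\eqdef\Pi Q(u_j)$ generate $F$
as a convex cone.}

Let $\dd^\ast$ be the codifferential of $g_0$ and
$\Box=\dd\dd^\ast+\dd^\ast\dd$. If $\zeta$ is a compactly supported
$\fsp$-valued function which anticommutes with $J$, then $\zeta U$ takes values
in $E^-$. Since $\ast\dd\dd^\ast=\dd^\ast\dd\ast$, we get
$\pi^-\dd\dd^\ast(\zeta U)=\frac12(\Box\zeta)U$. So $\zeta U$ serves as a Hertz
potential:
\[
u=(a,\xi)\eqdef(-2\,\dd^\ast(\zeta U),\ \Box\zeta)\in\ker L\, .
\]
Take $\zeta=\lambda^{-2}g_0(k,k)^{-1}\rho\cos(\lambda k(x))\,\sh_s$, where
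$\rho$ is a bump function in the interior of $\B$ with $\int\rho^2=2$. Up to
terms which are uniformly $O(\lambda^{-1})$, we have:
\[
\xi=\rho\cos(\lambda k(x))\,\sh_s\, ,\qquad
\dd a=\rho\cos(\lambda k(x))\,(\sr_k-1)\sh_sU\, .
\]
As $\sh_s^2U\in E^+$, this gives
$Q(u)=\rho^2\cos^2(\lambda k(x))\,\sr_k\sh_s^2U+O(\lambda^{-1})$. By
concentrating $\rho$ near an interior point $x$ and then taking $\lambda$
large, we make $\Pi Q(u)$ as close as we wish to:
\[
v(x,k,s)\eqdef\sum_i\langle\eta_i(x),\sr_k\sh_s^2U\rangle\,\varphi_i\, .
\]
These vectors span $F$, by Lemma \ref{lemma:second} and the independence of the
$\eta_i$. By \eqref{eq:reflections}, the negative of each is a sum of three
others. Hence finitely many of them generate $F$ as a convex cone. This
property is stable under small perturbations. We can therefore make the points
$x$ distinct and then replace the vectors by the $q_j$.

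\smallskip
\noindent\emph{Step 2. Solution in $H^\ell$.}

Set $G(z,u)\eqdef\Phi(z,u)-Lu$ and $u(t)\eqdef\sum t_ju_j$. Both $G$ and its
$u$-derivative vanish at $(z_0,0)$. So for $(z,t)$ near $(z_0,0)$, the map:
\begin{equation}
\label{eq:contraction}
f\mapsto-G(z,u(t)+Rf)
\end{equation}
preserves a small ball of $H^\ell_\B$, on which its derivative has norm at most
$1/2$. Its fixed point $f(z,t)$ is smooth in $(z,t)$ and satisfies
$f(z_0,t)=-Q(u(t))+O(|t|^3)$. For $u=u(t)+Rf(z,t)$ we find:
\[
\Phi(z,u)=-\Pi f(z,t)\eqdef\Psi(z,t)\in F\, ,\qquad
\Psi(z_0,t)=\sum_jt_j^2q_j+O(|t|^3)\, ,
\]
where the second formula uses that the supports are disjoint.

By Step 1, the vector $-\sum q_j$ is a non-negative combination of the $q_j$.
So $t\mapsto\sum t_j^2q_j$ has a zero with all $t_j>0$, and it is a submersion
there. The maps $t\mapsto\tau^{-2}\Psi(z_0,\tau t)$ converge to it in
$C^1_{\rm loc}$ as $\tau\to0$. Hence $\Psi(z_0,\cdot)$ has arbitrarily small
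zeros $t_\ast$ at which it is a submersion. For $z$ close to $z_0$, the
implicit function theorem gives $t$ close to $t_\ast$ with $\Psi(z,t)=0$.
Choosing first $t_\ast$ and then $\epsilon$ small makes $u$ as small as we wish
in $H^{\ell+1}_\B\oplus H^\ell_\B\subset C^{m+1}$. This gives both estimates in
the statement.

\smallskip
\noindent\emph{Step 3. Smoothness.}

The iterates $f_i$ of \eqref{eq:contraction} starting from zero are smooth,
supported in $\B$ and bounded in $H^\ell$. Suppose they are bounded in
$H^{\ell+p-1}$, and let $|\beta|=p$. The expression $G(z,u)$ is a smooth
pointwise function of $(x,a,\dd a,\xi)$. By the chain rule and the commutator
estimate of Lemma \ref{lemma:inverse}, we have:
\[
\partial^\beta f_{i+1}=-D_uG(z,u(t)+Rf_i)\,R\,\partial^\beta f_i+e_i\, ,
\]
where $e_i$ is bounded in the algebra $H^\ell(\B)$ in terms of
$\|f_i\|_{H^{\ell+p-1}}$ and the smooth data. Thus
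$\|\partial^\beta f_{i+1}\|_{H^\ell}\leq
\frac12\|\partial^\beta f_i\|_{H^\ell}+\mathrm{const}$, and the iterates are
bounded in $H^{\ell+p}$. By induction, $f(z,t)$ and $u$ are smooth on $\R^4$.
\end{proof}

\subsection{Correction in a chart}

Fix a taming $\cJ_0$ of $\cS$, and let $\pi^-$ now denote the projection
defined by $\star_{g,\cJ_0}$. The next statement requires no bound on the
derivatives of the pair.

\begin{prop}
\label{prop:chart}
Let $O$ be an open set with compact closure in a contractible coordinate
domain, and let $C\subset O$ be compact. Let $U$ be $\cJ_0$-self-dual and
regular on $C$. For every $\delta>0$ there is $\epsilon>0$ such that every pair
with $\sup_O|Y-U|<\epsilon$ admits, for every $\kappa>0$, a
$\kappa$-modification in $O$ with the following properties:
\begin{enumerate}[(a)]
\item $\sup_O|Y'-Y|<\delta$;
\item $\pi^-Y'$ vanishes on $C$ and at every point where $\pi^-Y$ vanishes.
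\end{enumerate}
\end{prop}

\begin{proof}
We use coordinate norms and a frame of $\cS$ in which $\omega$ and $\cJ_0$ are
standard. Write $\psi\circ\cD\circ\psi^{-1}=\dd+\theta$. For $r>0$, define a
datum componentwise by:
\[
z^r(y)\eqdef\big(g(ry),\ r\theta(ry),\ Y(ry)\big)\, .
\]
Applying a correction $(a,\xi)$ to $z^r$ amounts to replacing the pair by:
\begin{equation}
\label{eq:rescaled}
\cA'=\cA+r\,\psi^{-1}a_\mu(x/r)\,\dd x^\mu\, ,\qquad
\psi'=e^{\xi(x/r)}\psi\, .
\end{equation}
The closed unit balls centered at $\Z^4$ cover $\R^4$. Consider the finitely
many $p\in\Z^4$ whose unit ball meets $r^{-1}C$. For small $r$, the balls
$p+\B$ lie in $r^{-1}O$. Divide them into $N=5^4$ families according to the
class of $p$ modulo $5$. The balls in one family are disjoint.

Let $\cK\eqdef\{(g(x),0,U(x))\mid x\in C\}$ and $m_j\eqdef4(N-j)$. Starting
from $\delta_N=\delta$, use Lemma \ref{lemma:local} to choose
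$\delta_{j-1}\leq\delta_j/2$ such that any datum within $2\delta_{j-1}$ of
$\cK$ in $C^{m_{j-1}}$ can be corrected with a change smaller than $\delta_j/2$
in $C^{m_j}$. Put $\epsilon=\delta_0/2$. These numbers do not depend on the
pair.

Given a pair with $\sup_O|Y-U|<\epsilon$, take $r$ so small that $z^r$ is
within $\delta_0$ of $\cK$ in $C^{m_0}$ on each ball $p+\B$. We correct on the
$N$ families in turn. Suppose the total change after $j-1$ families is smaller
than $\delta_{j-1}$ in $C^{m_{j-1}}$. Since $\delta_0\leq\delta_{j-1}$, the
lemma applies on each ball of the $j$-th family, and the total change
afterwards is smaller than $\delta_j$ in $C^{m_j}$. For $j=N$ this gives (a).
The process multiplies $\pi^-Y$ by $\prod_p(1-\chi(x/r-p))$, which gives (b).
Finally, all corrections are bounded by $1$, so \eqref{eq:rescaled} shows that
the total change of $\cA$ is $O(r)$. It is smaller than $\kappa$ for small $r$.
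\end{proof}

\section{On-shell DSZ quantization}
\label{sec:main}

We now combine the two constructions. When $n=3$, a generic self-dual form may
fail to be regular at isolated points, and we begin by solving the equation
near such points.

\subsection{Local solutions with prescribed one-jet}

\begin{lemma}
\label{lemma:jet}
Let $U$ be a $\cJ_0$-self-dual form of rank at least four at $p\in M$, and let
$x$ be coordinates centered at $p$. Near $p$ there are a closed $\cS$-valued
two-form $\cV$ and a section $\xi$ of $\fsp(\cS)$ with $\xi(p)=0$, such that
$e^{-\xi}\cV$ is $\cJ_0$-self-dual and $e^{-\xi}\cV-U=O(|x|^2)$.
\end{lemma}

\begin{proof}
Work in a flat symplectic frame. The map
$T^\ast\otimes\fsp\to\wedge^3T^\ast\otimes S$ given by
$\theta\mapsto\theta\wedge U(p)$ is onto. Indeed, if
$\alpha\in T^\ast\otimes S$ annihilates its image, testing with
$\theta=k\otimes\st_s$ gives $\alpha_s\wedge U_s=0$. By \eqref{eq:nonnull}, the
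form $U_s$ is nondegenerate for a dense set of $s$, so $\alpha=0$.

We can therefore choose $\xi$ linear in $x$ such that $\cV_1\eqdef e^\xi U$
satisfies $\dd\cV_1(p)=0$. This form is self-dual for
$\cJ=e^\xi\cJ_0e^{-\xi}$, and its first-order Taylor polynomial at $p$ is
closed. Take a small globally hyperbolic neighborhood of $p$ with a spacelike
Cauchy hypersurface $\Sigma$ through $p$. Proposition \ref{prop:Cauchy} gives a
closed $\cJ$-self-dual form $\cV$ with the same pull-back to $\Sigma$ as this
polynomial. The spatial parts of $\cV$ and $\cV_1$ have the same one-jet along
$\Sigma$ at $p$, and both satisfy \eqref{eq:evolution} at $p$. So they have the
same one-jet at $p$. By self-duality, so do $\cV$ and $\cV_1$.
\end{proof}

\subsection{The approximation theorem}

\begin{thm}
\label{thm:main}
Let $P$ be a Siegel bundle of rank $n\geq3$ on an oriented Lorentzian
four-manifold $(M,g)$. Let $\cA_0\in\Conn(P)$, let $\cJ_0$ be a taming and let
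$U\in\Omega^2(M,\cS)$ be any $\cJ_0$-self-dual form, not necessarily closed.
For every continuous function $\varepsilon\colon M\to\R_{>0}$, there are a
smooth connection $\cA$ on $P$ and a smooth symplectic gauge transformation
$\psi$ such that:
\begin{enumerate}[(a)]
\item $\cA$ is polarized self-dual for the taming $\cJ=\psi^{-1}\cJ_0\psi$;
\item $|\cA-\cA_0|<\varepsilon$ and $|\psi\cV_\cA-U|<\varepsilon$ on $M$.
\end{enumerate}
Suppose moreover that $U=\cV_{\cA_0}$ near a closed set $D\subset M$ and that
$U$ is regular on $\partial D$. Then we can arrange that $\cA=\cA_0$ and
$\psi=\id$ near $D$.
\end{thm}

\begin{proof}
We prove the relative statement, allowing $D=\emptyset$. Condition (a) says
that the field $Y$ of $(\cA,\psi)$ satisfies $\pi^-Y=0$. Since $\varepsilon$ is
arbitrary, we may make finitely many changes of $U$ and $\cA_0$ away from $D$,
provided that they are arbitrarily small in the fine $C^0$ topology.

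\smallskip
\noindent\emph{Step 1. Making $U$ regular outside a discrete set.}

Choose a closed neighborhood $D_1$ of $D$ such that $U=\cV_{\cA_0}$ on $D_1$
and $U$ is regular on $D_1\setminus\mathrm{int}\,D$. Let $\mathbb{P}\to M$ be
the bundle of complex null lines of Subsection \ref{subsec:selfdual}. It is a
six-manifold with compact fibers. Restricting $w\mapsto w\cdot U$ to these
lines defines a section $\hat U$ of the bundle over $\mathbb{P}$ of antilinear
maps from the tautological line to $(\cS,\cJ_0)$. That bundle has real rank
$2n$, and the zeros of $\hat U$ project onto the non-regular points of $U$.

The value of $\hat U$ at any point can be varied freely by varying $U$ among
self-dual forms. Also, the self-dual elements of rank less than four have real
codimension $4(n-1)\geq8$. By transversality, we can perturb $U$ outside $D_1$
so that over $M\setminus D_1$ it has rank at least four and $\hat U$ is
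transverse to zero. Then $U$ is regular on $M\setminus D$, except on a closed
discrete subset $X$ of $M$ disjoint from $D_1$. The set $X$ is empty if
$n\geq4$.

\smallskip
\noindent\emph{Step 2. Solving near $X$.}

Let $p\in X$, and take $\cV$ and $\xi$ from Lemma \ref{lemma:jet}. The zeros of
$\hat U$ over $p$ are nondegenerate, so $|\hat U|\geq c|x|$ over a neighborhood
of $p$, for some $c>0$. Put $\chi_r=\chi(x/r)$ and replace $U$ by the self-dual
form:
\[
U+\chi_r\,(e^{-\xi}\cV-U)\, .
\]
The change is $O(|x|^2)$ uniformly in $r$, so for small $r$ it creates no new
non-regular point. Choose a one-form $a$ near $p$ with
$\dd_\cD a=\cV-\cV_{\cA_0}$ and $a(p)=0$, and set:
\[
\cA_1\eqdef\cA_0+\chi_ra\, ,\qquad\psi_1\eqdef e^{-\chi_r\xi}\, .
\]
The changes of $U$ and $\cA_0$ tend to zero uniformly with $r$. Doing this in
disjoint small balls around all points of $X$ gives a pair $(\cA_1,\psi_1)$
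whose field $Y_1$ equals $U$ on a closed neighborhood $D_2$ of $D\cup X$. The
form $U$ is regular on $M'\eqdef M\setminus(D\cup X)$.

\smallskip
\noindent\emph{Step 3. A regular homotopy.}

The non-regular elements have codimension at least seven, and the curvature is
a surjective affine function of the one-jet of a connection. By jet
transversality, a small change of $\cA_1$ outside $D_2$ makes $Y_1$ regular on
$M'$. Since $M'\times[0,1]$ has dimension five, a perturbation of the linear
homotopy then gives a homotopy $U^\tau$ of regular forms on $M'$ from $Y_1$ to
$U$ which is constant on $D_2$.

\smallskip
\noindent\emph{Step 4. Two covers.}

Any set $C\subset M'$ which is closed in $M$ can be covered by a locally finite
family of open sets $O_{j,i}\subset M$, with $1\leq j\leq5$, which are disjoint
for fixed $j$ and have compact closures in contractible coordinate domains of
$M'$. Indeed, take a sufficiently fine triangulation of $M$ and the open stars,
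in its barycentric subdivision, of the barycenters of the $(j-1)$-simplices.
Keep those which meet $C$. There are non-negative
$\rho_{j,i}\in C^\infty_c(O_{j,i})$ whose sum is at most $1$ and equals $1$ on
$C$.

Choose such data for $C=\overline{M\setminus D_2}$. Then choose a second set of
such data, indexed by $6\leq j\leq10$, for the closed set:
\[
C'\eqdef\bigcup_{j\leq5}\bigcup_i\overline{O}_{j,i}\subset M'\, .
\]
For $0\leq j\leq5$, put $\tau_j=\sum_{l\leq j}\sum_i\rho_{l,i}$ and
$U^{(j)}(x)=U^{\tau_j(x)}(x)$, extended by $U$ over $D\cup X$. Then
$U^{(0)}=Y_1$ and $U^{(5)}=U$. Put $U^{(j)}=U$ for $j>5$.

\smallskip
\noindent\emph{Step 5. Conclusion.}

We modify $(\cA_1,\psi_1)$ in ten stages. At stage $j\leq5$ we apply
Proposition \ref{prop:homotopy} on each $O_{j,i}$, where $U^{(j-1)}$ and
$U^{(j)}$ are joined by a compactly supported regular homotopy. At stage
$j\geq6$ we apply Proposition \ref{prop:chart} on each $O_{j,i}$, with the
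compact set $\supp\rho_{j,i}$.

The sets used at one stage are disjoint and locally finite. So for every
positive continuous function $\varepsilon_j$ there is a positive continuous
function $\varepsilon_{j-1}$ such that stage $j$ turns any pair with
$|Y-U^{(j-1)}|<\varepsilon_{j-1}$ into one with $|Y'-U^{(j)}|<\varepsilon_j$,
with an arbitrarily small change of the connection. Choose these functions in
decreasing order of $j$, starting from $\varepsilon_{10}=\varepsilon$. Since
$Y_1=U^{(0)}$, all ten stages can be performed, and the final pair satisfies
(b).

After five stages, the field still equals $U$ outside $C'$, so $\pi^-Y=0$
there. The last five stages preserve the zeros of $\pi^-Y$ and make it vanish
on $C'$. This proves (a). All ten stages are supported in a closed subset of
$M$ disjoint from $D$, which gives the relative statement.
\end{proof}

\begin{remark}
The bound on $\cA-\cA_0$ cannot be strengthened to a $C^1$ bound. If $\cV$ is
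self-dual for some taming $\cJ$, then $(\ast w)\cdot\cV=-\cJ(w\cdot\cV)$, so
the skew form $\omega(w\cdot\cV,w'\cdot\cV)$ is invariant under $\ast$. This
closed condition does not involve $\cJ$, and it fails for a general
$\cV_{\cA_0}$.
\end{remark}

\begin{remark}
The energy-momentum tensor of $(\cV_\cA,\cJ)$ is built algebraically from $g$,
$\omega$, $\cJ$ and $\cV_\cA$, so it equals that of $(\psi\cV_\cA,\cJ_0)$. By
(b), it can be made to approximate the energy-momentum tensor of any self-dual
form $U$, in every topological sector. We do not claim that $\cJ$ is close to
$\cJ_0$.
\end{remark}

\subsection{Realization of integral configurations by solutions}

\begin{thm}
\label{thm:DSZ}
Let $\bDelta$ be an integral duality structure of rank $2n\geq6$ on an oriented
Lorentzian four-manifold $(M,g)$. Let $\cV\in\Conf(M,\bDelta)$, and let
$c\in H^2(M,Z)$ be any class with $2\pi j_\ast(c)=[\cV]$. Let
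$C\subset O\subset M$ with $C$ closed and $O$ open, and let
$\varepsilon\colon M\to\R_{>0}$ be continuous. Then there are a Siegel bundle
$P$ with $\bDelta(P)=\bDelta$ and $c(P)=c$, a taming $\cJ$, a connection $\cA$
on $P$ and a form $a\in\Omega^1(M,\cS)$ supported in $O$, such that:
\[
\cV_\cA=\cV+\dd_\cD a\, ,\qquad |a|<\varepsilon\, ,\qquad
\star_{g,\cJ}\cV_\cA=\cV_\cA\ \text{ on }C\, .
\]
In particular, taking $C=O=M$, every Siegel bundle of rank $n\geq3$ on $(M,g)$
carries a polarized self-dual connection for some taming, and such connections
are dense in $\Conn(P)$ in the fine $C^0$ topology.
\end{thm}

\begin{proof}
Theorem \ref{thm:LS} gives $P$ and a connection $\cA_0$ with curvature $\cV$.
Apply Theorem \ref{thm:main} with any taming $\cJ_0$, with $U=0$ and with
$D=\emptyset$. This gives a taming $\cJ$ and a solution $\cA_0+a_0$ with
$|a_0|<\varepsilon$. Choose $\rho\colon M\to[0,1]$ supported in $O$ and equal
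to $1$ near $C$. Then $a=\rho a_0$ and $\cA=\cA_0+a$ have the required
properties.
\end{proof}

The case $C=O=\emptyset$ is the off-shell realization statement of \cite{LS}.
The case $C=O=M$ shows that the DSZ condition can be recovered from the
solutions.

\begin{cor}
Let $\bDelta$ have rank $2n\geq6$. A form $\cV\in\Omega^2(M,\cS)$ belongs to
$\Conf(M,\bDelta)$ if and only if it is the distributional limit of a sequence
$\cV_{\cA_i}$, where each $\cA_i$ is a polarized self-dual connection, for some
taming, on a Siegel bundle with integral duality structure $\bDelta$.
\end{cor}

\begin{proof}
If $\cV$ is integral, apply Theorem \ref{thm:DSZ} with $C=O=M$ and
$\varepsilon=1/i$. Conversely, any such limit is closed. Its periods on
$H_2(M,Z^\vee)$ are computed by integration against compactly supported
Poincar\'e dual forms, so they are limits of elements of $2\pi\Z$ and lie in
$2\pi\Z$. The universal coefficient theorem then gives
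$[\cV]\in2\pi j_\ast H^2(M,Z)$.
\end{proof}

\begin{remark}
The hypothesis $n\geq3$ enters through Lemma \ref{lemma:span} and the dimension
counts. For $n\leq2$ there are no admissible covectors, and the zeros of a
generic section $\hat U$ are not isolated. We do not know whether Theorem
\ref{thm:DSZ} holds in those two ranks.
\end{remark}

\appendix

\section{Right inverses with compact support}
\label{app:inverse}

This appendix proves the linear statement used in Section \ref{sec:exact}. The
method is known; see \cite{Smith,IMOT}. Let $C^\infty_\B$ be the space of
smooth functions on $\R^4$ supported in $\B$, and fix a function $\rho$ of
integral one with compact support in the interior of $\B$. We use the following
result of Costabel and McIntosh \cite[Section 3]{CM}. The components
$T_1,\ldots,T_4$ of the Bogovski\u{\i} operator are pseudodifferential
operators of order $-1$ which map $H^\ell_\B$ boundedly to $H^{\ell+1}_\B$ for
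all $\ell$, and they satisfy:
\begin{equation}
\label{eq:Bogovskii}
f=\sum_i\partial_iT_if+\Big(\int f\Big)\rho\, .
\end{equation}

\begin{lemma}
\label{lemma:inverse}
Let $L(a,\xi)=L_1(\partial)a+L_0\xi$ be an operator on vector-valued functions
with constant real coefficients, where $L_1$ is homogeneous of order one and
$L_0$ is a matrix. Suppose that $(L_1(k),L_0)$ is surjective for every nonzero
$k\in\C^4$. Then there are operators $R$ and $\Pi$ with $LR=1-\Pi$ and
$\Pi L=0$ such that, for all integers $\ell\geq0$:
\begin{enumerate}[(a)]
\item $R$ maps $H^\ell_\B$ boundedly to $H^{\ell+1}_\B\oplus H^\ell_\B$.
\item If $\tilde Rf\eqdef(a,\partial a,\xi)$ for $Rf=(a,\xi)$, then
$[\partial^\beta,\tilde R]$ maps $H^{\ell+|\beta|-1}_\B$ boundedly to
$H^\ell_\B$ for $|\beta|\geq1$.
\item $\Pi$ is a projection onto a finite-dimensional subspace
$F\subset C^\infty_\B$. Its components in a basis of $F$ are given by
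integration against linearly independent smooth functions on $\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maximal minors of $(L_1(k),L_0)$ have no common zero other than possibly
$k=0$. By the Nullstellensatz, the ideal they generate contains all monomials
$k^\alpha$ of some degree $d\geq1$. Cramer's rule then gives polynomial
matrices $K_\alpha(k)$ with:
\[
(L_1(k),L_0)\,K_\alpha(k)=k^\alpha\,\id\, ,\qquad|\alpha|=d\, .
\]
After taking real parts and homogeneous components, we may assume that
$K_\alpha$ is real, with $a$-component of degree $d-1$ and $\xi$-component of
degree $d$.

Iterating \eqref{eq:Bogovskii} $d$ times gives
$f=\sum_{|\alpha|=d}\partial^\alpha T_\alpha f+\Pi_0f$. The operators
$T_\alpha$ have order $-d$ and preserve supports in $\B$. The operator $\Pi_0$
has a smooth kernel and a finite-dimensional image $F_0\subset C^\infty_\B$.
Thus $R_0\eqdef\sum K_\alpha(\partial)T_\alpha$ satisfies $LR_0=1-\Pi_0$.

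Choose a complement $F$ of $F_0\cap L(C^\infty_\B)$ in $F_0$. Adding to $R_0$ a
finite-rank operator with smooth kernel, we obtain $R$ such that
$\Pi\eqdef1-LR$ takes values in $F$. Since $F\cap L(C^\infty_\B)=0$, the
identities $\Pi L=L(1-RL)$ and $f-\Pi f=LRf$ show that $\Pi L=0$ and that $\Pi$
is the identity on $F$. This proves (c). Statements (a) and (b) hold because
$\tilde R$ is a pseudodifferential operator of order zero which preserves
supports in $\B$.
\end{proof}

\end{document}
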